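# Steady states of a rarefied gas with soft interaction and non-isothermal boundary: a short proof of existence and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Huang, Wang and Zhang proved existence and stability of steady states for the cutoff Boltzmann equation with soft potentials, in a bounded domain whose diffusely reflecting wall has a nearly constant temperature. We give a short, self-contained proof of their three theorems. It rests on one linear $L^\infty$ estimate, which we derive by compactness from a Liouville theorem for bounded ancient solutions. It needs no stochastic cycles, macroscopic estimates, bounds on Grad's kernel, or penalization. It also improves the decay rate from sub-exponential to exponential, and removes the restriction linking the amplitude of large initial data to the variation of the wall temperature.

## 1. Introduction

### 1.1. Boltzmann equation

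Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with smooth boundary. We study a gas in $\Omega$ whose density $F(t,x,v)$ solves
$$\partial_tF+v\cdot\nabla_xF=Q(F,F),\tag{1.1}$$
where
$$Q(F_1,F_2)=\int_{\mathbb R^3}\int_{\mathbb S^2}B\,\{F_1(u')F_2(v')-F_1(u)F_2(v)\}\,d\omega\,du,$$
$$v'=v-((v-u)\cdot\omega)\omega,\qquad u'=u+v-v'.$$
The interaction is soft, with Grad's cutoff:
$$B=|v-u|^\kappa b(\phi),\qquad -3<\kappa<0,\qquad 0\le b(\phi)\le C|\cos\phi|.$$
Here $\phi$ is the angle between $\omega$ and $v-u$, and $b$ is not almost everywhere zero.

### 1.2. Diffuse reflection boundary condition

Let $n(x)$ be the outward unit normal. Let $\gamma_+,\gamma_-,\gamma_0$ be the parts of $\partial\Omega\times\mathbb R^3$ where $n\cdot v$ is positive, negative and zero. At a wall of temperature $\theta(x)$ we impose
$$F|_{\gamma_-}=\mu_\theta(v)\int_{n\cdot u>0}F(t,x,u)\,n\cdot u\,du,\qquad \mu_\theta(v)=\frac{e^{-|v|^2/(2\theta)}}{2\pi\theta^2}.\tag{1.2}$$
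Note that $\int_{n\cdot v>0}\mu_\theta\,n\cdot v\,dv=1$. We write $\mu=\mu_1$ and $\delta=\sup_{\partial\Omega}|\theta-1|$.

### 1.3. Main results

Put $\langle v\rangle=(1+|v|^2)^{1/2}$ and fix the weight
$$w(v)=\langle v\rangle^\beta e^{\varpi|v|^\zeta},\qquad\beta\ge0,$$
where either $\zeta=2$ and $0<\varpi<\frac18$, or $0<\zeta<2$ and $\varpi>0$. Set
$$\|g\|=\sup_{\bar\Omega\times\mathbb R^3}w|g|.$$
This norm controls both interior values and boundary traces. We say that $g$ has *zero mass* if $\iint_{\Omega\times\mathbb R^3}\sqrt\mu\,g=0$.

Solutions are mild solutions, as defined in Section 2.2. Uniqueness and nonnegativity are meant almost everywhere. Data given in $L^\infty$ are represented by Borel functions whose supremum equals the essential supremum.

The first result concerns the steady problem.

**Theorem 1.1.** *Given $M>0$, there are $\delta_0,\varepsilon_0,C>0$ such that for $\delta\le\delta_0$ the problem (1.1), (1.2) has a steady solution $F_*=M\mu+\sqrt\mu f_*\ge0$, where $f_*$ has zero mass and*
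$$\|f_*\|\le C\delta\le\varepsilon_0.$$
*It is the only steady solution $M\mu+\sqrt\mu f$ with $f$ of zero mass and $\|f\|\le\varepsilon_0$. If $\Omega$ is convex and $\theta$ is continuous, then $F_*$ is continuous on $(\bar\Omega\times\mathbb R^3)\setminus\gamma_0$.*

The second result is stability under small perturbations.

**Theorem 1.2.** *In the setting of Theorem 1.1 there is $\lambda>0$ with the following property. Let $F_0=F_*+\sqrt\mu h_0\ge0$, where $h_0$ has zero mass and $\|h_0\|\le\varepsilon_0$. Then (1.1), (1.2) has a global solution $F=F_*+\sqrt\mu h\ge0$ with initial value $F_0$, unique among solutions with $\|h(t)\|$ locally bounded. For all $t\ge0$, $h(t)$ has zero mass and*
$$\|h(t)\|\le Ce^{-\lambda t}\|h_0\|.\tag{1.3}$$
*If $\Omega$ is convex, $\theta$ is continuous, and $F_0$ is continuous off $\gamma_0$ and satisfies (1.2), then $F$ is continuous on $[0,\infty)\times((\bar\Omega\times\mathbb R^3)\setminus\gamma_0)$.*

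The third result allows large amplitudes.

**Theorem 1.3.** *If $\delta_0$ is small enough, then for every $\bar M>0$ and $1\le p<\infty$ there is $\varepsilon_1=\varepsilon_1(\bar M,p)>0$ such that Theorem 1.2 remains true with the hypothesis $\|h_0\|\le\varepsilon_0$ replaced by*
$$M_0:=\|h_0\|\le\bar M,\qquad \|h_0\|_{L^p(\Omega\times\mathbb R^3)}\le\varepsilon_1,$$
*and with (1.3) replaced by*
$$\|h(t)\|\le Ce^{CM_0}e^{-\lambda t}\|h_0\|.$$
*The constants $\delta_0,\lambda,C$ do not depend on $\bar M$ or $p$.*

**Remark 1.4.**

(a) These statements contain Theorems 1.1–1.3 of [DHWZ]. There $\beta>3+|\kappa|$, continuity is proved for strictly convex domains, and the rate is $e^{-\lambda t^\alpha}$ with $\alpha=\zeta/(\zeta+|\kappa|)<1$. Our rate implies that one, since $t^\alpha\le1+t$.

(b) Theorem 1.3 of [DHWZ] assumes $M_0\le C|\log\delta|$, and the remark following it leaves open whether this can be dropped. Theorem 1.3 above shows that it can.

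(c) The price of the compactness argument is that our constants are not explicit.

### 1.4. Comments and literature

(a) *Soft potentials.* The collision frequency tends to zero at large velocities. On the torus this leads to sub-exponential decay with a loss of weight [Ca, SG]. Liu and Yang [LY] treated bounded domains, and [DHWZ] avoided the loss of weight by using the fact that fast particles reach the wall quickly. We use the same fact.

Deng and Duan [DD] obtained exponential decay for inflow boundary conditions, and asked whether the results of [LY, DHWZ] could be refined in the same way. Exponential rates for soft interactions are also known for the non-cutoff equation [De] and for the Landau equation with a non-isothermal wall [KS].

(b) *Non-isothermal boundary.* Guiraud [Gu] constructed steady states in convex domains. Esposito, Guo, Kim and Marra [EGKM] treated hard potentials in general domains, using Guo's $L^2$–$L^\infty$ method [G]. That method combines an $L^2$ estimate of the fluid part with an expansion over many wall reflections. The proof in [DHWZ] follows this scheme, adding accelerated characteristics and an approximation with three parameters. Medina [Me] treats non-isothermal Maxwell boundary conditions.

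Two recent simplifications are close to this paper. Chang and Zhong [CZ] replace the expansion over reflections by a contraction for the wall flux. Their application to Couette flow retains the fluid estimates and a two-parameter approximation. Chen, Hsia and Kawagoe [CHK] use the Fredholm alternative for the steady inflow problem with hard potentials in convex domains, obtaining compactness from Hölder estimates. Our compactness argument needs neither regularity estimates nor convexity.

(c) *Borrowed ideas.* Iterating Duhamel's formula to gain compactness goes back to Vidav [V], and a contradiction argument underlies the $L^2$ decay in [G]. Deducing an estimate from a Liouville theorem is a familiar device in elliptic theory [Si]. Lemma 3.1 uses the Dunford–Pettis mechanism, which is standard in neutron transport [Mo], and Lemma 3.2 uses LaSalle's invariance principle.

The change of variables in Lemma 2.1 is that of [ADVW]. The boundary change of variables in Lemma 2.2 appears, for instance, in [CK]. Bounding the gain term by a supremum norm times a velocity average, and the Gronwall argument of Section 5, come from [DHWY, DW, DHWZ]. Obtaining $F_*\ge0$ from the evolution follows [EGKM]. No result of [DHWZ] is used.

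### 1.5. Strategy of the proof

We write the linearized problem with an isothermal wall as an integral equation $f=\mathcal Af$. The main step is the estimate
$$\sup_{t\le T}\|f(t)\|\le C\sup_{t\le T}\|(f-\mathcal Af)(t)\|$$
for functions of zero mass, with $C$ independent of $T$.

If this estimate failed, compactness would give a nonzero bounded solution of $f=\mathcal Af$ on $(-\infty,0]$. By the $H$-theorem, its limit in the remote past is $\sqrt\mu$ times a polynomial in $v$ that is freely transported. Diffuse reflection makes this polynomial bounded, hence constant, and the mass condition makes it zero. This gives a contradiction.

The nonlinearity, the variation of $\theta$, and the term produced by a time weight $e^{\lambda t}$ are all small perturbations in this estimate. Small solutions of equal mass therefore approach each other exponentially. This yields the steady state, its uniqueness and its stability together.

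### 1.6. Plan of the paper

Section 2 contains elementary estimates for the collision and transport operators. Section 3 proves the linear estimate and Theorem 1.1. Sections 4 and 5 prove Theorems 1.2 and 1.3. The Appendix treats finite time intervals.

### 1.7. Notations

Dividing $F$ by $M$ replaces $b$ by $Mb$, so we take $M=1$. We always assume $\delta\le\frac14$. Constants may depend on $\Omega,B,w$, but not on $\theta$. We write $D=\partial_t+v\cdot\nabla_x$ and $d_\Omega=\operatorname{diam}\Omega$.

Let $\mathcal X_T$ be the Banach space of Borel functions on $(-\infty,T]\times\bar\Omega\times\mathbb R^3$ with
$$\|f\|_T=\sup_{t\le T}\|f(t)\|<\infty.$$
Let $\mathcal Y_T$ be the subspace of functions vanishing for $t<0$.

"Almost everywhere" refers to the measure $dx+dS$ on $\bar\Omega$, where $dS$ is surface measure on $\partial\Omega$, and to Lebesgue measure in $t$ and $v$. We put $dm=dt\,(dx+dS)\,dv$.

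The symbol $o(1)$ denotes a uniformly bounded sequence of functions that tends to zero uniformly in $(x,v)$ and locally uniformly in $t\in(-\infty,T]$.

## 2. Preliminaries

### 2.1. Estimates on collision operators

Set $\Gamma=\Gamma^+-\Gamma^-$, where
$$\Gamma^+(f,g)=\iint B\sqrt{\mu(u)}\,f(u')g(v')\,d\omega\,du,\qquad \Gamma^-(f,g)=g(v)\iint B\sqrt{\mu(u)}\,f(u)\,d\omega\,du.$$
Then $Q(\sqrt\mu f,\sqrt\mu g)=\sqrt\mu\,\Gamma(f,g)$. The linearized operator is $L=\nu-K$, with
$$\nu(v)=\iint B\mu(u)\,d\omega\,du\sim\langle v\rangle^\kappa,\qquad Kf=\Gamma^+(\sqrt\mu,f)+\Gamma(f,\sqrt\mu).$$

We use two classical facts [CIP]. First, $\int\sqrt\mu\,\Gamma(f,g)\,dv=0$. Second, the linearized $H$-theorem states that
$$\int fLf\,dv\ge0,\quad\text{with equality only if }f/\sqrt\mu\in\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\},\tag{2.1}$$
and in the case of equality $Lf=0$. This holds even if $b$ vanishes on a set of positive measure. Indeed, a function on $\mathbb S^2$ is constant if it is unchanged under almost all displacements through a set of angles of positive measure.

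Fix $q>2$ so large that $4/q\le|\kappa|$ and $|\kappa|q'<3$, where $q'=q/(q-1)$. Define the velocity average
$$[G](t,x)=\Big(\int_{V(x)}|G(t,x,v)|^q\langle v\rangle^{-4}dv\Big)^{1/q},\qquad V(x)=\begin{cases}\mathbb R^3,&x\in\Omega,\\ \{v:n(x)\cdot v>0\},&x\in\partial\Omega.\end{cases}$$
Thus $[wf]\le C\|f\|$. By Hölder's inequality, the wall flux satisfies
$$Zf:=\int_{n\cdot v>0}f\sqrt\mu\;n\cdot v\,dv,\qquad |Zf|\le C[wf]\quad\text{on }\partial\Omega.\tag{2.2}$$

**Lemma 2.1.** *For $x\in\Omega$,*
$$w|\Gamma^+(f,g)|+w|\Gamma^+(g,f)|\le C[wf]\,\|g\|,\qquad |\Gamma^-(f,g)|\le C[wf]\,\nu|g|.$$
*In particular, $w|Kf|\le C[wf]$ and $w|\Gamma(f,g)|\le C\|f\|\|g\|$.*

*Proof.* The bound for $\Gamma^-$ is Hölder's inequality, since $|\kappa|q'<3$.

For $\Gamma^+$, conservation of energy and $\zeta\le2$ give $w(v)\le w(u')w(v')$. Write
$$v',\,u'=\frac{v+u}2\pm\frac{|v-u|}2\sigma,\qquad\sigma\in\mathbb S^2.$$
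The image of the measure $|\cos\phi|\,d\omega$ is $\frac12d\sigma$, and $\sigma\mapsto-\sigma$ exchanges $u'$ and $v'$. Hence both gain terms, multiplied by $w$, are at most $C\|g\|$ times
$$I=\iint|v-u|^\kappa\sqrt{\mu(u)}\,|wf|(v')\,du\,d\sigma.$$

For fixed $v$ and $\sigma$, the map $u\mapsto v'$ has Jacobian $j=\frac18\big(1+\sigma\cdot\frac{u-v}{|u-v|}\big)$. It is injective where $j>0$, because $|u-v|=|v'-v|^2/((v'-v)\cdot\sigma)$. Since $\langle v'\rangle\le\langle v\rangle\langle u\rangle$, Hölder's inequality gives
$$I\le\Big(\iint|wf|^q(v')\langle v'\rangle^{-4}j\,du\,d\sigma\Big)^{\frac1q}\Big(\iint\big(|v-u|^\kappa\sqrt{\mu(u)}\,(\langle v\rangle\langle u\rangle)^{4/q}j^{-1/q}\big)^{q'}d\sigma\,du\Big)^{\frac1{q'}}.$$
The first factor is at most $C[wf]$. In the second, $\int j^{-q'/q}d\sigma$ is a finite constant because $q>2$. So the second factor is at most $C\langle v\rangle^{\kappa+4/q}\le C$.

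The last assertions follow because $\nu$ and $w\sqrt\mu$ are bounded. ∎

### 2.2. Characteristics and mild solutions

For $(x,v)\in\bar\Omega\times\mathbb R^3$ let
$$\tau=\tau(x,v)=\inf\{s>0:x-sv\notin\Omega\},\qquad x_{\mathbf b}=x-\tau v.$$
Thus $\tau=0$ on $\gamma_-$. If $\tau=\infty$, which requires $v=0$, terms evaluated at $x_{\mathbf b}$ are read as zero.

We need two geometric facts. Put $\lambda_1=\frac12\inf_{|v|\le1}\nu>0$. Since $\tau\le d_\Omega$ for $|v|\ge1$,
$$e^{-\nu(v)s/2}\le Ce^{-\lambda_1s}\qquad\text{for }0\le s\le\tau.\tag{2.3}$$
Next, $\tau\ge\operatorname{dist}(x,\partial\Omega)/|v|$ in $\Omega$, and the interior ball condition gives $\tau\ge c\,n\cdot v/|v|^2$ on $\gamma_+$. Therefore
$$\lim_{\epsilon\to0}\int_{V(x)\cap\{\tau<\epsilon\}}\langle v\rangle^{-4}dv=0\quad\text{for each }x\in\Omega,\text{ and uniformly for }x\in\partial\Omega.\tag{2.4}$$

For an interior source $g$, a boundary source $\rho$ and an initial value $f_0$, define
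$$\mathcal T(g,\rho)=\int_0^\tau e^{-\nu s}g(t-s,x-sv,v)\,ds+e^{-\nu\tau}\rho(t-\tau,x_{\mathbf b},v),$$
$$\mathcal Uf_0=\mathbf 1_{\{0\le t<\tau\}}e^{-\nu t}f_0(x-tv,v).$$
By (2.3),
$$\|\mathcal T(g,\rho)\|_T\le C(\|g\|_T+\|\rho\|_T),\qquad\|\mathcal Uf_0\|_T\le\|f_0\|.\tag{2.5}$$
Suppose $g$ and $\rho$ vanish for $t<0$. Then $f=\mathcal Uf_0+\mathcal T(g,\rho)$ is the unique function that is Lipschitz along characteristics, solves $Df+\nu f=g$ there, and starts from $f_0$ at $t=0$ or from $\rho$ at the wall.

For fixed $v\ne0$, the chords of $\Omega$ parallel to $v$ with a tangential endpoint fill a null set, by Sard's theorem. On the other chords $dx=|n\cdot v|\,dS\,ds$. So "almost every characteristic" means the same thing whether characteristics are labelled by interior points, entry points or exit points. Integrating along chords gives Green's formula
$$\iint\psi\,dx\,dv\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\iint_{\partial\Omega\times\mathbb R^3}\psi\;n\cdot v\,dS\,dv\,dt=\int_{t_1}^{t_2}\!\!\iint D\psi\,dx\,dv\,dt.\tag{2.6}$$
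It is valid when $\psi$ is Lipschitz along characteristics and $w\psi$, $wD\psi$ are bounded.

For $F=\mu+\sqrt\mu f$, the problem (1.1), (1.2) becomes
$$Df+Lf=\Gamma(f,f),\qquad f|_{\gamma_-}=\sqrt\mu\,Zf+r(1+Zf),\qquad r=\frac{\mu_\theta-\mu}{\sqrt\mu}.$$
The mean value theorem in $\theta$ gives $\|r\|\le C\delta$, since $\varpi<\frac18$ when $\zeta=2$. Define
$$\mathcal Af=\mathcal T(Kf,\sqrt\mu\,Zf).$$
This operator is bounded on $\mathcal X_T$ and commutes with time translations. Moreover, $\mathcal Af(t)$ depends only on the values of $f$ up to time $t$.

A *solution* on $[0,T]$ with initial value $f_0$ is a function $f\in\mathcal Y_T$ such that
$$f-\mathcal Af=\mathcal Uf_0+\mathcal T\big(\Gamma(f,f),\,r(\mathbf 1_{\{t\ge0\}}+Zf)\big).\tag{2.7}$$
A *steady solution* is a time-independent $f$ with $\|f\|<\infty$ and
$$f-\mathcal Af=\mathcal T\big(\Gamma(f,f),\,r(1+Zf)\big).\tag{2.8}$$
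By the description along characteristics, a solution can be restarted at any time, and a steady solution solves (2.7) with itself as initial value. The solutions we construct satisfy these identities everywhere. Our uniqueness statements also cover functions that satisfy them only almost everywhere.

### 2.3. Velocity averages along characteristics

For a bounded function $a(t,x)\ge0$, put
$$\mathcal Ia=\int_0^\tau e^{-\lambda_1s}a(t-s,x-sv)\,ds,\qquad\mathcal Ja=e^{-\lambda_1\tau}a(t-\tau,x_{\mathbf b}),\qquad\mathcal P=\mathcal I+\mathcal J.$$
Lemma 2.1, (2.2) and (2.3) give
$$w|\mathcal Af|\le C\,\mathcal P[wf].\tag{2.9}$$

**Lemma 2.2.** *Let $a_n\ge0$ be uniformly bounded Borel functions on $(-\infty,T]\times\bar\Omega$, with $a_n\to0$ almost everywhere. Then $[\mathcal Ia_n]=o(1)$ on $\bar\Omega$, $[\mathcal Ja_n]=o(1)$ on $\partial\Omega$, and $[\mathcal Pa_n]\to0$ at every point $(t,x)$.*

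*Proof.* Assume $a_n\le1$. By dominated convergence,
$$A_n(t):=\int_0^\infty e^{-\lambda_1s}\int_{\bar\Omega}a_n(t-s,y)\,(dy+dS_y)\,ds\le e^{\lambda_1(T-t)}A_n(T)\to0.$$
Since $\mathcal Ia_n$ and $\mathcal Ja_n$ are uniformly bounded, their $q$-th powers are bounded by constant multiples of their first powers.

Fix $x$ and $\epsilon>0$. For $s\ge\epsilon$, substitute $y=x-sv$ in $\mathcal Ia_n$. This gives
$$[\mathcal Ia_n]^q\le C\epsilon+C\epsilon^{-3}A_n(t).$$

For $\mathcal J$, consider the map $(s,y)\mapsto(x-y)/s$ from $(0,\infty)\times\partial\Omega$ to $\mathbb R^3$. Its Jacobian is $|n(y)\cdot(x-y)|s^{-4}\le d_\Omega s^{-4}$. Every $v$ with $0<\tau<\infty$ is the image of $(\tau,x_{\mathbf b})$. The area formula therefore gives
$$[\mathcal Ja_n]^q\le\int_{V(x)\cap\{\tau<\epsilon\}}\langle v\rangle^{-4}dv+d_\Omega\epsilon^{-4}A_n(t).$$
Let $n\to\infty$, then let $\epsilon\to0$ and use (2.4). ∎

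The next lemma turns almost everywhere convergence into uniform convergence. Only the case $E_n=0$ is needed for Theorems 1.1 and 1.2.

**Lemma 2.3.** *Let $f_n$ be bounded in $\mathcal X_T$, with $[wf_n]\to0$ almost everywhere. Suppose that, for constants $E_n,A,C_0\ge0$,*
$$w|f_n|\le E_ne^{-\lambda_1t}+A\,\mathcal I[wf_n]+C_0\,\mathcal J[wf_n]+o(1).$$
*Then $[wf_n]\le CE_ne^{-\lambda_1t}+o(1)$ on $\bar\Omega$, where $C$ depends on $C_0$ but not on $A$ or $T$.*

*Proof.* Apply $[\,\cdot\,]$ to the hypothesis. For $x\in\partial\Omega$, Lemma 2.2 gives the conclusion at once.

Since $\mathcal J$ involves only boundary values, it follows that $\mathcal J[wf_n]\le CE_ne^{-\lambda_1t}+o(1)$ everywhere. Insert this in the hypothesis, apply $[\,\cdot\,]$ at $x\in\Omega$, and use Lemma 2.2 for the term with $\mathcal I$. ∎

## 3. Steady problem

### 3.1. A priori $L^\infty$ estimate

**Lemma 3.1 (compactness).** *Let $f_n$ be bounded in $\mathcal X_0$, with $\|f_n-\mathcal Af_n\|_0\to0$. Then there is $f\in\mathcal X_0$ with $f=\mathcal Af$ such that $w|f_n-f|=o(1)$ along a subsequence.*

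*Proof.* Pass to a subsequence along which $wf_n$ converges weakly-$*$ in $L^\infty(m)$.

Fix a point, and let $\ell(g)$ be the value there of $K\mathcal Ag$ (if $x\in\Omega$) or of $Z\mathcal Ag$ (if $x\in\partial\Omega$). By Lemma 2.1, (2.2) and (2.9),
$$|\ell(g)|\le C\big[\mathcal P[wg]\big](t,x).$$
By Lemma 2.2, $\ell(g_k)\to0$ whenever $g_k$ is bounded in $\mathcal X_0$ and tends to zero almost everywhere. Hence $E\mapsto\ell(\mathbf 1_E/w)$ is a finite signed measure that vanishes on $m$-null sets. The Radon–Nikodym theorem gives
$$\ell(g)=\int\Psi\,wg\,dm\qquad\text{for some }\Psi\in L^1(m).$$
Therefore $\ell(f_n)$ converges.

Since $\|f_n-\mathcal Af_n\|_0\to0$, it follows that $Kf_n$ and $Zf_n$ converge at every point. By dominated convergence, so does $\mathcal Af_n$, and hence so does $f_n$. The limit $f$ satisfies $f=\mathcal Af$, again by dominated convergence.

Now $g_n=f_n-f$ tends to zero pointwise, and (2.9) gives
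$$w|g_n|\le C\,\mathcal P[wg_n]+o(1).$$
Lemma 2.3 with $E_n=0$ yields $[wg_n]=o(1)$. The same inequality then yields $w|g_n|=o(1)$. ∎

**Lemma 3.2 (Liouville theorem).** *If $f\in\mathcal X_0$, $f=\mathcal Af$, and $f(t)$ has zero mass for all $t$, then $f=0$.*

*Proof.* At the wall, the boundary condition and the Cauchy–Schwarz inequality give
$$\int_{n\cdot v<0}f^2|n\cdot v|\,dv=(Zf)^2\le\int_{n\cdot v>0}f^2\,n\cdot v\,dv.$$
Put $H(t)=\iint f(t)^2dx\,dv$. Applying (2.6) to $f^2$, we obtain
$$H(t_2)+2\int_{t_1}^{t_2}\!\!\iint fLf\le H(t_1)\qquad(t_1<t_2\le0).\tag{3.1}$$
So $H$ is bounded and nonincreasing, and it has a limit $H_-$ as $t\to-\infty$.

By Lemma 3.1, a subsequence of the translates $f(\cdot-n)$ converges to some $g=\mathcal Ag$. This limit has zero mass, and $\iint g(t)^2=H_-$ for all $t$. Apply (3.1) to $g$ and use (2.1). We find that $Lg=0$ almost everywhere, and that $g/\sqrt\mu$ is a polynomial in $v$ for almost every $(t,x)$.

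Since $Dg=-Lg=0$, the function $g$ is constant along almost every characteristic. Thus
$$g(t,x,v)/\sqrt{\mu(v)}=Zg(t-\tau,x_{\mathbf b})\qquad\text{almost everywhere in }(-\infty,0)\times\Omega\times\mathbb R^3.$$
The right side is bounded, and a bounded polynomial is constant. So $g=c(t,x)\sqrt\mu$.

Now $\partial_tc+v\cdot\nabla_xc=0$ in distributions for almost every $v$. As $\Omega$ is connected, $c$ is a constant, and it vanishes by the mass condition. Hence $H_-=0$, and so $H\equiv0$.

Thus $f$ vanishes along almost every characteristic, including its exit point. This gives $[wf]=0$ almost everywhere. By (2.9) and Lemma 2.2, applied to a constant sequence, $[wf]=0$ everywhere. Then $f=0$ by (2.9). ∎

**Proposition 3.3.** *There is $C$, independent of $T$, such that*
$$\|f\|_T\le C\,\|f-\mathcal Af\|_T$$
*for every $f\in\mathcal X_T$ that has zero mass at all times.*

*Proof.* Suppose not. Then there are $f_n\in\mathcal X_{T_n}$ of zero mass with $\|f_n\|_{T_n}=1$ and $\|f_n-\mathcal Af_n\|_{T_n}\to0$. Choose $t_n\le T_n$ with $\|f_n(t_n)\|\ge\frac12$. Translate $t_n$ to $0$ and restrict to $t\le0$.

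Lemma 3.1 gives a limit $f=\mathcal Af$ of zero mass with $\|f(0)\|\ge\frac12$. This contradicts Lemma 3.2. ∎

### 3.2. Truncated problem

For $R>0$ put
$$f^R=\max\{-R/w,\ \min\{f,R/w\}\}.$$
The *truncated problem* is (2.7) with $\Gamma(f,f)$ replaced by $\Gamma(f^R,f^R)$. The two problems agree for functions with $\|f\|_T\le R$. By Lemma 2.1,
$$w\big|\Gamma(f^R,f^R)-\Gamma(g^R,g^R)\big|\le CR\,\|f-g\|.\tag{3.2}$$
The following finite-time facts come from Picard iteration and Gronwall's inequality. They are proved in the Appendix.

**Proposition 3.4.** *Let $R,T>0$ and $\|f_0\|<\infty$.*

1. *The truncated problem has a unique solution $f\in\mathcal Y_T$. It conserves mass, and $\|f\|_T\le C_{R,T}(1+\|f_0\|)$.*
2. *Suppose that $\Omega$ is convex, $\theta$ is continuous, and $\mu+\sqrt\mu f_0$ is continuous off $\gamma_0$ and satisfies (1.2). Then $f$ is continuous on $[0,T]\times((\bar\Omega\times\mathbb R^3)\setminus\gamma_0)$.*
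3. *Two functions in $\mathcal Y_T$ that satisfy (2.7) almost everywhere, with the same $f_0$, agree almost everywhere. If $\mu+\sqrt\mu f_0\ge0$, a solution of (2.7) satisfies $\mu+\sqrt\mu f\ge0$ almost everywhere.*

By part 1, the truncated problem has a unique global solution.

**Lemma 3.5.** *There are $R_0,\delta_1\in(0,1)$, $\lambda\in(0,\lambda_1/2]$ and $C_1\ge1$ with the following property. If $R=R_0$ and $\delta\le\delta_1$, then any two solutions $f,g$ of the truncated problem with data of zero mass satisfy, for all $t\ge0$,*
$$\|f(t)\|\le C_1(\|f_0\|+\delta),\qquad\|f(t)-g(t)\|\le C_1e^{-\lambda t}\|f_0-g_0\|.\tag{3.3}$$

*Proof.* Proposition 3.3, (2.5) and (3.2) give
$$\|f\|_T\le C\big(\|f_0\|+\delta+(R+\delta)\|f\|_T\big).$$
The function $h=e^{\lambda t}(f-g)$ has zero mass and satisfies
$$h-\mathcal Ah=\mathcal U(f_0-g_0)+\mathcal T\big(\lambda h+e^{\lambda t}\{\Gamma(f^R,f^R)-\Gamma(g^R,g^R)\},\ rZh\big).$$
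The same estimates give
$$\|h\|_T\le C\big(\|f_0-g_0\|+(\lambda+R+\delta)\|h\|_T\big).$$
Here $C$ is independent of $T,\lambda,R,\delta$. Choose the parameters so that $C(\lambda+R_0+\delta_1)\le\frac12$, absorb the last terms, and let $T\to\infty$. ∎

From now on we fix
$$\varepsilon_0=\frac{R_0}{3C_1},\qquad\delta_0\le\min\{\delta_1,\varepsilon_0/C_1\}.$$
If $f_0$ has zero mass and $\|f_0\|\le2\varepsilon_0$, then (3.3) gives $\|f(t)\|\le R_0$. The truncation is then inactive, and $f$ is a global solution of (2.7).

### 3.3. Proof of Theorem 1.1

*Existence and nonnegativity.* Let $f$ be the solution with $f_0=0$. Then $\|f(t)\|\le C_1\delta$, and $\mu+\sqrt\mu f\ge0$ by Proposition 3.4(3). Comparing $f$ with its translate $f(\cdot+s)$ in (3.3) gives
$$\|f(t+s)-f(t)\|\le C_1^2\delta e^{-\lambda t}\qquad(t,s\ge0).$$
Hence $f(t)$ converges in norm to some $f_*$ as $t\to\infty$. The limit has zero mass and satisfies $\|f_*\|\le C_1\delta\le\varepsilon_0$ and $\mu+\sqrt\mu f_*\ge0$. Letting $t\to\infty$ in (2.7), dominated convergence shows that $f_*$ solves (2.8).

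*Uniqueness.* By (3.3), every solution of the truncated problem with $R=R_0$ and zero mass converges in norm to $f_*$. Let $g$ be a steady solution with zero mass and $\|g\|\le\varepsilon_0$. By Proposition 3.4(3), it agrees almost everywhere with the solution starting from $g$. That solution tends to $f_*$, so $g=f_*$ almost everywhere.

*Continuity.* Let $\Omega$ be convex and $\theta$ continuous. Extend $\theta$ continuously to $\bar\Omega$ with $|\theta-1|\le\delta$. Take $\mu+\sqrt\mu f_0=c\,\mu_{\theta(x)}(v)$, with the constant $c$ chosen so that $f_0$ has zero mass. This initial value is continuous, satisfies (1.2), and has $\|f_0\|<\infty$.

By Proposition 3.4(2), the corresponding solution of the truncated problem is continuous off $\gamma_0$. It converges uniformly to $f_*$, which is therefore continuous off $\gamma_0$. ∎

## 4. Dynamical stability under small perturbations

*Proof of Theorem 1.2.* The initial value $f_0=f_*+h_0$ has zero mass and $\|f_0\|\le2\varepsilon_0$. By Section 3.2 it generates a global solution $f$ of (2.7). Taking $g=f_*$ in (3.3) gives (1.3) for $h=f-f_*$. Conservation of mass, continuity, uniqueness and nonnegativity follow from Proposition 3.4. ∎

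## 5. Dynamical stability under a class of large perturbations

Let $f$ solve the truncated problem at a level $R\ge1$, with initial value $f_*+h_0$. Put $h=f-f_*$ for $t\ge0$, and $h=0$ for $t<0$.

### 5.1. Estimate of velocity averages

Since $\|f_*\|\le1$, the function $\tilde h=f^R-f_*$ satisfies $|\tilde h|\le|h|$. We have
$$Dh+\nu h=Kh+\Gamma(\tilde h,f^R)+\Gamma(f_*,\tilde h),\qquad h|_{\gamma_-}=(\sqrt\mu+r)Zh.$$
By Lemma 2.1, $|\Gamma^-(f_*,\tilde h)|\le\frac12\nu|h|$ if $\delta_0$ is small enough. The other terms on the right are controlled by $[wh]$, so
$$D|h|+\tfrac12\nu|h|\le C(1+\|f^R\|_t)\,[wh]/w.$$
Integrating along characteristics and using (2.3), we obtain
$$w|h|\le Ce^{-\lambda_1t}\mathbf 1_{\{0\le t<\tau\}}|wh_0|(x-tv,v)+C\,\mathcal I\big((1+\|f^R\|_t)[wh]\big)+C\,\mathcal J[wh].\tag{5.1}$$
Here $C$ is independent of $R$, and $\|f^R\|_t\le\min\{R,\,1+\|h\|_t\}$.

**Lemma 5.1.** *There is a constant $C$ such that for all $R\ge1$, $T,\bar M>0$ and $1\le p<\infty$, there is $\varepsilon_1>0$ with the following property. If $\varepsilon_0\le M_0=\|h_0\|\le\bar M$ and $\|h_0\|_{L^p}\le\varepsilon_1$, then*
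$$[wh]\le CM_0e^{-\lambda_1t}\qquad\text{on }[0,T]\times\bar\Omega.$$

*Proof.* Consider a sequence of data with $\varepsilon_0\le\|h_{0,n}\|\le\bar M$ and $h_{0,n}\to0$ in $L^p$. The wall temperature may depend on $n$. By Proposition 3.4(1), the solutions $h_n$ are bounded in $\mathcal Y_T$.

Along a subsequence, $h_{0,n}\to0$ almost everywhere in $\Omega\times\mathbb R^3$. Then the first term on the right of (5.1) tends to zero along almost every characteristic, so its velocity average tends to zero almost everywhere. By (5.1) and Fatou's lemma, $a=\limsup_n[wh_n]$ satisfies
$$a\le CR\,[\mathcal Pa]\qquad\text{almost everywhere}.$$
Lemma 6.1(b) gives $a=0$ almost everywhere.

We may therefore apply Lemma 2.3 to (5.1), with $E_n=C\|h_{0,n}\|$ and $A=CR$. It gives
$$[wh_n]\le C\|h_{0,n}\|e^{-\lambda_1t}+o(1),$$
with $C$ independent of $R,T,\bar M,p$. For large $n$, the error on $[0,T]$ is at most $\varepsilon_0e^{-\lambda_1T}\le\|h_{0,n}\|e^{-\lambda_1t}$.

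Thus every such sequence has a subsequence satisfying the claimed bound with constant $C+1$. The lemma follows by contradiction. ∎

### 5.2. Proof of Theorem 1.3

By Theorem 1.2 we may assume $M_0\ge\varepsilon_0$. For $R$ and $T$ to be chosen below, take $\varepsilon_1$ from Lemma 5.1. Inserting that lemma in (5.1) gives
$$\|h(t)\|\le CM_0e^{-\lambda_1t}\Big(1+t+\int_0^t\|h\|_s\,ds\Big),\qquad0\le t\le T.\tag{5.2}$$
In particular,
$$\|h\|_t\le CM_0+CM_0\int_0^te^{-\lambda_1s}\|h\|_s\,ds.$$
Gronwall's inequality gives $\|h\|_T\le CM_0e^{CM_0}$. Substituting this in (5.2) and using $\lambda\le\lambda_1/2$, we obtain
$$\|h(t)\|\le C_2M_0e^{C_2M_0}e^{-\lambda t},\qquad0\le t\le T,\tag{5.3}$$
with $C_2$ independent of $R,T,\bar M,p$.

Choose $R=1+C_2\bar Me^{C_2\bar M}$, and then $T$ with $Re^{-\lambda T}\le\varepsilon_0$. By (5.3), $\|f\|_T\le R$, so $f$ solves (2.7) on $[0,T]$. Moreover, $h(T)$ has zero mass and $\|h(T)\|\le\varepsilon_0$.

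Continue the solution from time $T$ as in Section 4. For $t\ge T$,
$$\|h(t)\|\le C_1e^{-\lambda(t-T)}\|h(T)\|\le C_1C_2M_0e^{C_2M_0}e^{-\lambda t}.$$
The resulting global solution is bounded, so it solves the truncated problem at any sufficiently high level. Proposition 3.4 gives the remaining assertions. ∎

## 6. Appendix

### 6.1. A contraction lemma

**Lemma 6.1.** *Let $A,T>0$.*

*(a) There is a norm $N$ on $\mathcal Y_T$, equivalent to $\|\cdot\|_T$, such that $N(g)\le\frac12N(f)$ whenever $f,g\in\mathcal Y_T$ satisfy*
$$w|g|\le A\int_0^\tau\|f\|_{t-s}\,ds+A\,\mathcal J[wf].$$

*(b) Let $a\ge0$ be a bounded Borel function on $(-\infty,T]\times\bar\Omega$ that vanishes for $t<0$. If $a\le A[\mathcal Pa]$ almost everywhere, then $a=0$ almost everywhere.*

*Proof.* (a) For $\Lambda>0$ let
$$S(f)=\sup_{t\le T}e^{-\Lambda t}\|f(t)\|,\qquad S'(f)=\sup_{t\le T,\ x\in\partial\Omega}e^{-\Lambda t}[wf].$$
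The hypothesis gives $e^{-\Lambda t}w|g|\le A\Lambda^{-1}S(f)+Ae^{-\Lambda\tau}S'(f)$. Hence
$$S(g)\le A\Lambda^{-1}S(f)+AS'(f),\qquad S'(g)\le CA\Lambda^{-1}S(f)+A\eta_\Lambda S'(f),$$
where $\eta_\Lambda=\sup_{x\in\partial\Omega}[e^{-\Lambda\tau}]$. By (2.4), $\eta_\Lambda\to0$ as $\Lambda\to\infty$. So $N=S+4AS'$ has the required property when $\Lambda$ is large.

(b) By Lemma 2.2, changing $a$ on a null set does not change $[\mathcal Pa]$. Setting $a=0$ on the exceptional set, we may assume that the inequality holds everywhere.

Put $f=\mathcal Pa/w\in\mathcal Y_T$. Then $a\le A[wf]$, so $wf\le A\,\mathcal P[wf]$. Part (a), with $g=f$ and a larger constant, gives $f=0$. Hence $a=0$. ∎

### 6.2. Finite-time existence

*Proof of Proposition 3.4.* (1) The truncated problem is the fixed point equation $f=\Phi f$ in $\mathcal Y_T$, where
$$\Phi f=\mathcal Uf_0+\mathcal T\big(Kf+\Gamma(f^R,f^R),\ \sqrt\mu\,Zf+r(\mathbf 1_{\{t\ge0\}}+Zf)\big).$$
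By Lemma 2.1, (2.2), (2.3) and (3.2),
$$w|\Phi f-\Phi g|\le C(1+R)\int_0^\tau\|f-g\|_{t-s}\,ds+C\,\mathcal J[w(f-g)].$$
Lemma 6.1(a) shows that $\Phi$ is a contraction. Its fixed point satisfies $N(f)\le2N(\Phi0)$, which is the stated bound.

Mass is conserved by (2.6) with $\psi=\sqrt\mu f$. Indeed, the collision terms have zero mass, and (1.2) gives zero net flux through the wall.

(2) Consider the set of $f\in\mathcal Y_T$ that are continuous on $[0,T]\times((\bar\Omega\times\mathbb R^3)\setminus\gamma_0)$ and satisfy $f(0)=f_0$ off $\gamma_0$. This set is nonempty and closed, so it suffices to show that $\Phi$ preserves it.

For such $f$, the terms $Kf$ and $\Gamma(f^R,f^R)$ are continuous for $x\in\Omega$. This follows by dominated convergence, after taking $u-v$ as the variable of integration. Likewise, $Zf$ is continuous on $[0,T]\times\partial\Omega$.

A line that meets the convex domain $\Omega$ crosses $\partial\Omega$ transversally. Hence $\tau$ is continuous off $\gamma_0$, with values in $[0,\infty]$, and $(x_{\mathbf b},v)\in\gamma_-$ when $\tau<\infty$. The formula for $\Phi f$ is therefore continuous on each of the regions $t<\tau$ and $t\ge\tau$.

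The two expressions agree at $t=\tau$, because the initial value satisfies (1.2). For the same reason, $\Phi f(0)=f_0$ off $\gamma_0$.

(3) For uniqueness, let $\varphi=|f-g|$, where $f$ and $g$ are the two solutions. For nonnegativity, let $\varphi=\max\{-G,0\}$ for $t\ge0$, where $G=\sqrt\mu+f$, and let $\varphi=0$ for $t<0$. We claim that in both cases there is a constant $A$ such that, along almost every characteristic,
$$w\,D\varphi\le A\big(w\varphi+[w\varphi]\big),\tag{6.1}$$
and $\varphi$ starts either from $0$ at $t=0$ or from a value satisfying $w\varphi\le A[w\varphi]$ at the wall.

In the first case this follows from Lemma 2.1 and (2.2), because
$$D(f-g)=-L(f-g)+\Gamma(f-g,f)+\Gamma(g,f-g),\qquad(f-g)|_{\gamma_-}=(\sqrt\mu+r)Z(f-g).$$
In the second case $DG=\Gamma(G,G)$ and $G|_{\gamma_-}=(\mu_\theta/\sqrt\mu)ZG$. Hence
$$D\varphi\le\Gamma^+(\varphi,|G|)+\Gamma^+(|G|,\varphi)+\Gamma^-(|G|,\varphi),\qquad\varphi|_{\gamma_-}\le\frac{\mu_\theta}{\sqrt\mu}Z\varphi,$$
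and the same estimates apply.

Gronwall's inequality along characteristics turns (6.1) into $w\varphi\le C_{A,T}\,\mathcal P[w\varphi]$ almost everywhere. Lemma 6.1(b), with $a=[w\varphi]$, gives $[w\varphi]=0$ almost everywhere. Hence $\varphi=0$ almost everywhere. ∎
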